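\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}

\title{Invariant Subvarieties for Endomorphisms of Algebraic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the subvarieties of an arbitrary algebraic group, in arbitrary characteristic, that are invariant under a translate of a group endomorphism. Modulo its central stabilizer, and up to isogeny, such a subvariety is a product. On each factor, the return map either lies in an algebraic group of automorphisms or is a root of a Frobenius map. One decomposition serves for all endomorphisms preserving the subvariety. This extends theorems of Krieger and Reschke for complex abelian varieties and of Pink and Roessler for semiabelian varieties, with no assumption of commutativity or separability.
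\end{abstract}

\maketitle

\section{Introduction}

This paper asks which subvarieties an endomorphism of an algebraic group can preserve. For complex abelian varieties, Krieger and Reschke gave the following answer, building on \cite{PinRoe1}:

\begin{theorem}[\cite{KriRes}, Theorem 1.2]\label{KR}
If an irreducible subvariety $V$ of a complex abelian variety $A$ is mapped onto itself by a surjective endomorphism $f$ of $A$, then $V=\Stab^0_A(V)+W$ with $W$ of general type and of dimension $\kappa(V)$, and one iterate of $f$ preserves all of the cosets $\Stab^0_A(V)+w$ with $w\in W$.
\end{theorem}

In other words, $f$ has finite order on $V$ once the stabilizer is divided out. This fails for other groups and over other fields. The map $(x,y)\mapsto(2x,4y)$ preserves a parabola in $\mathbb{C}^2$, and a Frobenius map preserves every subvariety defined over its finite field. We prove that all invariant subvarieties are built from examples of these two kinds.

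We work over an algebraically closed field $K$ of characteristic $p\geq 0$. Subvarieties are closed, reduced and irreducible. Algebraic groups and their subgroups are smooth, but need not be affine or commutative. An isogeny is a surjective homomorphism of connected groups with finite kernel, possibly inseparable. An \textbf{affine endomorphism} of a group $G$ is a map $f(y)=a\phi(y)$, where $a\in G$ and $\phi:G\to G$ is a homomorphism. Every self-morphism of a semiabelian variety has this form.

\begin{definition}[compare \cite{PinRoe2}]\label{Pure}
Let $\phi:G\to G$ be an isogeny. It is \textbf{pure of weight $0$} if it belongs to a linear algebraic group acting algebraically on $G$ by group automorphisms.

Suppose that $p>0$ and that $\alpha=s/r>0$ is in lowest terms. Then $\phi$ is \textbf{pure of weight $\alpha$} if it lifts along a bijective isogeny $G'\to G$ to an isogeny $\phi'$ of $G'$ such that $(\phi')^r$ is the Frobenius map of a model of the group $G'$ over $\mathbb{F}_{p^s}$.
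\end{definition}

For a subvariety $V\subseteq G$, let $H$ be the subgroup generated by $V^{-1}V$, which is closed and connected. The \textbf{central stabilizer} of $V$ is
\[B=\{z\in Z(H)\mid Vz=V\},\]
and $q:H\to H/B$ denotes the quotient map. If $G$ is commutative, then $B$ is the usual stabilizer.

\begin{theorem}\label{MainThm}
Let $V$ be a subvariety of an algebraic group $G$, and let $v\in V$. There are pairwise commuting connected subgroups $H_1,\dots,H_m\subseteq H/B$ and subvarieties $V_i\subseteq H_i$ such that the multiplication map $H_1\times\dots\times H_m\to H/B$ is an isogeny,
\[V=v\cdot q^{-1}(V_1\cdots V_m),\]
and the following hold for \emph{every} affine endomorphism $f=a\phi$ of $G$ with $f(V)=V$:
\begin{enumerate}
\item $\phi$ induces an isogeny of $H/B$, and $\phi(H_i)=H_{\pi(i)}$ for some permutation $\pi$;
\item there are $a_i\in H_i$ with $a_1\cdots a_m=q(v^{-1}f(v))$ and $a_{\pi(i)}\phi(V_i)=V_{\pi(i)}$;
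\item if $k\geq1$ and $\pi^k(i)=i$, then $\phi^k|_{H_i}$ is pure, of a weight $\alpha$ with $\alpha\dim(H_i)\in\mathbb{Z}$.
\end{enumerate}
\end{theorem}

Conversely, (1) and (2) imply that $f(V)=V$. So the theorem reduces the question to the pure case, where the invariant subvarieties are evident. In weight $0$, the return map of $V_i$ lies in an algebraic group $H_i\rtimes\Gamma$, and $V_i$ is a union of orbits of the closed commutative subgroup that it generates. In positive weight, Lang's theorem \cite{Lan} shows that $V_i$ is the image of a translate of a subvariety defined over a finite field. For complex abelian varieties we recover Theorem \ref{KR}. (See \S\ref{Special} below.)

Three earlier results are close to Theorem \ref{MainThm}, and each concerns a single map $f$. Pink and Roessler \cite{PinRoe2} settled the case of semiabelian varieties in every characteristic. The form of our conclusion is theirs, as is the idea of splitting formal germs according to weights. Kowalski and Pillay \cite{KowPil}, following Pillay and Ziegler \cite{PilZie}, treated separable isogenies, for which only weight $0$ occurs; this includes characteristic zero. Chatzidakis \cite{Cha} proved the canonical base property for difference fields of any characteristic, using the trichotomy theorem of \cite{CHP}. Her result gives a model-theoretic counterpart of (3): modulo its stabilizer, $V$ is almost internal to the fixed fields. That is a statement up to finite correspondences, over an extension of the base difference field.

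Theorem \ref{MainThm} gives a decomposition by isogenies over $K$ itself for inseparable endomorphisms of all groups, including additive polynomial maps of $\mathbb{G}_a^n$. The decomposition is independent of $f$, and the proof uses no model theory. Because only the central part of the stabilizer is removed, the theorem has content even for $V=G$:

\begin{corollary}\label{CenterCor}
Let $G$ be a connected algebraic group. Then $G/Z(G)$ is an almost direct product of connected subgroups that are permuted by every isogeny $G\to G$, in such a way that all return maps are pure.
\end{corollary}

For simple groups this is Steinberg's dichotomy between automorphisms and roots of Frobenius maps \cite{Ste}. The special isogenies of Suzuki and Ree have weight $1/2$.

We also find the exact replacement for the root-of-unity condition of \cite{PinRoe1}. Say that an isogeny $\phi:G\to G$ has a \textbf{pure subquotient} if there are $k\geq1$, a connected subgroup $P$ with $\phi^k(P)=P$, and a homomorphism from $P$ onto a positive-dimensional group $S$ that intertwines $\phi^k$ with a pure isogeny of $S$.

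\begin{corollary}\label{CosetCor}
For an isogeny $\phi:G\to G$, the following are equivalent:
\begin{enumerate}
\item $\phi$ has no pure subquotient;
\item for all $n,k\geq1$, every subvariety of $G^n$ that $\phi^k\times\dots\times\phi^k$ maps onto a left translate of itself is a coset of a subgroup.
\end{enumerate}
\end{corollary}

In \S2 we decompose isogenies of formal groups, commutative or not, and show that smooth invariant germs respect the decomposition. In \S3 we recognize pure isogenies from their action on rational functions. In \S4 we pass from germs to subvarieties by means of higher Gauss maps and prove Theorem \ref{MainThm}. The corollaries are proved in \S5.

\section{Isogenies of Formal Groups}

In this section $p>0$. We write $F$ for the $p$-th power map of any ring of characteristic $p$; it commutes with all ring homomorphisms. A formal group is a group object $\Spf R$ with $R\cong K[[t_1,\dots,t_d]]$, and an isogeny is a homomorphism that is finite and injective on rings. We use three standard facts. (See \cite{SGA3}, Expos\'es VII$_A$ and VII$_B$.)
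\begin{itemize}
\item[(a)] If $M$ is a reduced complete Noetherian local $K$-algebra with residue field $K$ and $\Spf M$ is a group object, then $M$ is a power series ring.
\item[(b)] Some power of the relative Frobenius factors through any given isogeny.
\item[(c)] A homomorphism with zero differential factors through the relative Frobenius.
\end{itemize}

\subsection{Slope Decompositions}

The first step of the next proof adapts the lattice argument for the rationality of the slopes of an isocrystal, as in \cite{Zin}.

\begin{proposition}\label{Slopes}
Let $\phi$ be an isogeny from a formal group $\Spf R$ to itself, and set $\sigma=\phi^*$. There are an isogeny
\[\Spf R\to\cG_1\times\dots\times\cG_m,\qquad \cG_i=\Spf M_i,\]
and integers $r\geq1$ and $0\leq s_1<\dots<s_m$, such that the subrings $M_i\subseteq R$ satisfy $\sigma^rM_i=F^{s_i}M_i$.
\end{proposition}

\begin{proof}
We use induction on $d=\dim(R)$, and may assume that $d>0$. Each ring $F^{-c}R$ represents a Frobenius twist of $\Spf R$. The maps $F$ and $\sigma$ are commuting automorphisms of $\bigcup_cF^{-c}R$ that respect comultiplication and inversion.

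Call a ring $M$ a \emph{model} if $F^cR\subseteq M\subseteq F^{-c}R$ for some $c$ and $M$ is stable under comultiplication and inversion. A model is finite over $F^cR$, so by (a) it represents a $d$-dimensional formal group. If $M$ and $M'$ are models, then so are $F^{\pm1}M$, $\sigma M$ (by (b)), and the compositum $MM'$. Models are normal, hence determined by their fraction fields, and $F^{-1}M$ has degree $p^d$ over $M$. So a chain of models between $M$ and $F^{-1}M$ has at most $d$ strict inclusions.

\emph{Step 1: a stable model.} Let $\ell(n)$ be the largest integer with $\sigma^nR\subseteq F^{\ell(n)}R$. This sequence is non-negative and superadditive, and it is $O(n)$ by (b). So $\ell(n)/n$ has a finite limit $\lambda\geq0$. Choose integers $r\geq1$ and $s\geq0$ with
\[|r\lambda-s|<1/(d+1),\]
and set $\psi=F^{-s}\sigma^r$ and $\theta=F\psi^{d+1}$. Since $1+(d+1)(r\lambda-s)>0$, we have $\theta^nR\subseteq R$ for all large $n$. Thus the compositum $N$ of the rings $\theta^nR$ with $n\geq0$ is a model, and $\psi^{d+1}N\subseteq F^{-1}N$.

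Let $N_j$ be the compositum of $N,\psi N,\dots,\psi^jN$. Then
\[N_d\subseteq N_{d+1}\subseteq\dots\subseteq N_{2d+1}\subseteq F^{-1}N_d.\]
So $N_j=N_{j+1}$ for some $j$, and the model $M=N_j$ satisfies $\psi M\subseteq M$.

Let $\fm$ be the maximal ideal of $M$. If the semilinear map $\psi$ were nilpotent on $\fm/\fm^2$, then (c) would give $\psi^dM\subseteq FM$. Iterating this inclusion would give $r\lambda-s\geq1/d$. So $\psi$ is not nilpotent on $\fm/\fm^2$.

\emph{Step 2: a semidirect product.} A finite-dimensional space with a semilinear endomorphism is the direct sum of a part on which the endomorphism is bijective and a part on which it is nilpotent. The projector onto the first part is $K$-linear, functorial, and compatible with tensor products. The projectors for $\psi$ on the rings $M/\fm^n$ therefore define an idempotent endomorphism of the formal group $\Spf M$, commuting with $\psi$.

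Let $\Spf M_1$ be its image and $\Spf M'$ its kernel. Then $\Spf M$ is their semidirect product, and $M\cong M_1\hot M'$ compatibly with $\psi$. In particular, both rings are reduced and $\psi$ is injective on both. By construction, $\psi$ is bijective on $M_1$, and $\psi^nu\to0$ for each $u$ in the maximal ideal $\fm'$ of $M'$. By Step 1, $\dim(M_1)>0$.

\emph{Step 3: the product is direct.} The commutator map induces a ring homomorphism $c:M'\to M_1\hot M'$ that commutes with $\psi$. Let $\nu$ be the order function on $M_1\hot M'$ for the ideal generated by the maximal ideal $\fm_1$ of $M_1$. Since $\psi$ is injective on each $(\fm_1^n/\fm_1^{n+1})\otimes M'$, it preserves $\nu$. Also $\nu\geq n$ on $c((\fm')^n)$, because a commutator with the identity is trivial. For $u\in\fm'$ we obtain
\[\nu(c(u))=\nu(c(\psi^nu))\to\infty.\]
So $c(\fm')=0$, and the two subgroups commute.

We have $\sigma^rM_1=F^sM_1$. Apply the induction hypothesis to $\sigma^r$ on $M'$, replace $r$ by a suitable multiple, and merge the factors with equal exponents. This gives the required decomposition on some model, and a power of $F$ moves that model inside $R$.
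\end{proof}

\subsection{Invariant Formal Subschemes}

In the following lemma, each $z_i$ is a finite block of variables.

\begin{lemma}\label{Germs}
Let $\Omega$ be a perfect field of characteristic $p$, and let $T$ be an injective local endomorphism of $R=\Omega[[z_1,\dots,z_m]]$ with
\[T(\Omega)=\Omega,\qquad T(\Omega[[z_i]])=F^{s_i}(\Omega[[z_i]]),\qquad 0\leq s_1<\dots<s_m.\]
Let $I$ be an ideal such that $R/I$ is regular and $T(I)\subseteq I$. Then, for each $i$, the ideal $I$ is stable under setting all blocks other than $z_i$ equal to zero.
\end{lemma}

\begin{proof}
Fix $1\leq j<m$, and set $z=(z_1,\dots,z_j)$, $w=(z_{j+1},\dots,z_m)$ and $\mathfrak{a}=\sqrt{I+(w)}$. Since $T(R)\supseteq F^{s_m}R$, the map $T$ induces a homeomorphism of $\Spec R$. This homeomorphism sends the irreducible closed sets defined by $I$ and by $(w)$ into themselves, hence onto themselves. It follows that $T^{-1}(I)=I$ and $T^{-1}(\mathfrak{a})=\mathfrak{a}$. Choose $h\geq1$ with $\mathfrak{a}^h\subseteq I+(w)$.

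Given $g(z,w)\in I$, set $u=g(z,0)\in\mathfrak{a}$. Since $T(\Omega[[z]])\supseteq F^{s_j}(\Omega[[z]])$, for each $n$ there is $u_n$ with $T^nu_n=F^{ns_j}u$. Then $u_n\in\mathfrak{a}$, so $u_n^h\in I+(w)$. Applying $T^n$ gives
\[u^{hp^{ns_j}}\in I+(w)^{p^{ns_{j+1}}}.\]
The order function of the regular local ring $R/I$ is a valuation. So the order of $u$ there is at least $p^{n(s_{j+1}-s_j)}/h$ for every $n$. Hence $g(z,0)\in I$.

The endomorphism $T^{-1}F^{s_m}$ of $R$ satisfies the same hypotheses, with the exponents $s_m-s_i$ in the opposite order. Hence $g(0,w)\in I$ as well. Composing substitutions of these two kinds proves the lemma.
\end{proof}

\section{Pure Isogenies}

We allow $p=0$ again. In that case $F$ denotes the identity, and all weights and exponents of $F$ are $0$. For a variety $Z$, let $L(Z)$ be the perfect closure of $K(Z)$.

A bijective $F^s$-semilinear map of a finite-dimensional $K$-space has a basis of fixed vectors when $s\neq0$, by \cite{Lan}. So for every $s$, including $0$, such a map of a non-zero space has an eigenvector and a stable hyperplane.

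\subsection{Finite Functions}

Let $L$ be a field containing $K$, and let $\psi$ be an endomorphism of $L$ that restricts to an integer power of $F$ on $K$. An element of $L$ is \textbf{$\psi$-finite} if it lies in a finite-dimensional $K$-subspace $W$ with $\psi(W)\subseteq W$; then $\psi(W)=W$. These elements form a $K$-algebra, which does not change when $\psi$ is replaced by an iterate.

\begin{lemma}\label{Subfield}
If the field $L$ is generated by $\psi$-finite elements, then so is every field $E$ with $K\subseteq E\subseteq L$ and $\psi(E)\subseteq E$.
\end{lemma}

\begin{proof}
Given $u\in E$, write $u=w/w_1$ with $w$ and $w_1$ in a finite-dimensional $\psi$-stable space $W$. Extend $w_1$ to a basis $w_1,\dots,w_t\in W$ of the $E$-span $EW$. Since $\psi(W)=W$, the semilinear map that $\psi$ induces on the line $\bigwedge^t_EEW$ is non-zero, hence injective. It preserves the finite-dimensional $K$-space $\Delta$ spanned by the wedge products of elements of $W$.

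Let $\delta\in\Delta$ be an eigenvector. Then $\Delta/\delta$ is a finite-dimensional $\psi$-stable subspace of $E$, and
\[u=\frac{w\wedge w_2\wedge\dots\wedge w_t}{w_1\wedge w_2\wedge\dots\wedge w_t}\]
is a ratio of two of its elements.
\end{proof}

\subsection{Characterization of Pure Isogenies}

\begin{proposition}\label{PureProp}
Let $\phi:G\to G$ be an isogeny, let $\alpha=s/r\geq0$, and set $\psi=F^{-s}(\phi^*)^r$. Then $\phi$ is pure of weight $\alpha$ if and only if $L(G)$ is generated by $\psi$-finite elements.
\end{proposition}

\begin{proof}
We may take $s/r$ in lowest terms. The $p$-power roots of $\psi$-finite elements are $\psi$-finite.

Suppose that $\phi$ is pure. If $\alpha>0$, then the functions on $G'$ defined over $\mathbb{F}_{p^s}$ are fixed by $\psi$, and they generate $K(G')$ over $K$. If $\alpha=0$, then some $\phi^k$ lies in a connected linear algebraic group acting on $G$. By Sumihiro's theorem \cite{Sum}, a stable dense open subset of $G$ embeds equivariantly in a projective space, which we may assume it spans. The affine coordinates on the complement of a $\phi^k$-stable hyperplane are $\psi$-finite and generate $K(G)$.

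Suppose now that $L(G)$ is generated by $\psi$-finite elements and that $\alpha=0$. By Lemma \ref{Subfield}, $K(G)$ is generated by a finite-dimensional space $W$ with $\phi^*W=W$. So $\phi$ is birational, hence an automorphism. The Zariski closure $\Gamma$ of the group generated by $\phi$ in $\GL(W^\vee)$ acts on $\Spec K[W]\subseteq W^\vee$, which is birational to $G$.

The resulting rational map $\beta:\Gamma\times G\dashrightarrow G$ is defined on an open set that meets every $\{\eta\}\times G$. Since the powers of $\phi$ are dense in $\Gamma$,
\[\beta(\eta,y)=\beta(\eta,yy')\,\beta(\eta,y')^{-1}\]
wherever all terms are defined. For any given $(\eta,y)$, the right side is regular near $(\eta,y)$ for a suitable fixed $y'$. So $\beta$ is a morphism, and by density it is an action by group automorphisms.

Suppose finally that $L(G)$ is generated by $\psi$-finite elements and that $\alpha>0$. Then $L(G)$ is generated over $K$ by $\psi$-fixed elements. So $K(G)$ lies in a $\psi$-stable subfield of $L(G)$ that is finite over $K(G)$. Hence the compositum $E$ of the fields $\psi^nK(G)$ with $n\geq0$ is already generated by those with $n\leq n_0$, for some $n_0$.

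Each inclusion $\psi^nK(G)\subseteq F^{-sn_0}K(G)$ with $n\leq n_0$ comes from an isogeny between Frobenius twists of $G$. So $E=K(G')$, where $G'$ is the image of the product of these isogenies. The projection $G'\to G$ is purely inseparable, hence bijective. As $\phi^*E\subseteq E$, the map $\phi$ lifts to a rational homomorphism of $G'$, and therefore to an isogeny $\phi'$.

By Lemma \ref{Subfield}, $E$ is generated over $K$ by finitely many $\psi$-fixed elements. They map $G'$ birationally onto an affine variety $Z$, on which $(\phi')^r$ raises all coordinates to the power $p^s$. Thus $Z$ is defined over $\mathbb{F}_{p^s}$. So is its birational group law, which commutes with this Frobenius map. By Weil's theorem \cite{Wei}, a birational group law over a field comes from an algebraic group over that field. This gives the required model of $G'$.
\end{proof}

\begin{lemma}\label{PureFacts}
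Let $\phi:G\to G$ be an isogeny.
\begin{enumerate}
\item For $k\geq1$, $\phi$ is pure of weight $\alpha$ if and only if $\phi^k$ is pure of weight $k\alpha$.
\item Purity of weight $\alpha$ passes to stable connected subgroups and to equivariant quotients. If $p>0$, it implies $\deg(\phi)=p^{\alpha\dim(G)}$; so $\alpha\dim(G)\in\mathbb{Z}$.
\item Let $P_1,\dots,P_m$ be pairwise commuting stable connected subgroups on which $\phi$ is pure of distinct weights. Then the multiplication map $\prod_iP_i\to G$ has finite kernel.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) and the assertion about quotients follow from Proposition \ref{PureProp} and Lemma \ref{Subfield}. Let $P$ be a stable connected subgroup. In weight $0$, the stabilizer of $P$ in the acting group is closed and contains $\phi$. In positive weight, the reduced preimage of $P$ in $G'$ is stable under Frobenius, hence defined over $\mathbb{F}_{p^s}$. The degree formula holds for automorphisms and for Frobenius maps, and two maps intertwined by an isogeny have the same degree. This proves (2).

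If the kernel in (3) is infinite, then $p>0$, and the kernel contains a minimal positive-dimensional stable connected subgroup $P$. By minimality, each projection $P\to P_i$ is trivial or has finite kernel. At least two of them are non-trivial, since each $P_i$ injects into $G$. Then (2) gives two different values for $\deg(\phi|_P)$.
\end{proof}

\section{Invariant Subvarieties of Algebraic Groups}

We keep the notation of Theorem \ref{MainThm}, and set
\[X=v^{-1}V\subseteq H,\qquad \bar H=H/B,\qquad \bar X=q(X).\]
Since $XB=X$, the set $\bar X$ is closed and $X=q^{-1}(\bar X)$.

If $f(V)=V$, then the identity $f(y)^{-1}f(y')=\phi(y^{-1}y')$ shows that $\phi(H)=H$. After conjugating by the translation by $v$, we regard $f$ as the map $y\mapsto b\phi(y)$ of $H$, where $b=v^{-1}f(v)$; so $f(X)=X$. For $z\in B$, the element $\phi(z)$ is central in $H$ and $X\phi(z)=f(Xz)=X$. Thus $\phi(B)\subseteq B$, and $\phi$ induces an isogeny of $\bar H$.

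\subsection{Higher Gauss Maps}

Translates of a subvariety can be told apart by their jets, as in \cite{Abr} and \cite{PilZie}. An inseparable isogeny does not act invertibly on jets, so we take jets separately in each slope and remove the appropriate power of $F$.

\begin{proposition}\label{Gauss}
Suppose that $f(X)=X$. There are integers $r\geq1$ and $0\leq s_1<\dots<s_m$, a dense open set $U\subseteq X$ with $UB=U$, morphisms $\gamma_i:U\to\mathbb{A}^{n_i}$, a point $x\in U$, and pairwise commuting subvarieties $X_1,\dots,X_m\subseteq H$ through the identity, such that:
\begin{enumerate}
\item the coordinates of $\gamma_i$, together with $1$, span a space stable under $F^{-s_i}(f^r)^*$;
\item the non-empty fibers of $(\gamma_1,\dots,\gamma_m)$ are the cosets $yB$ with $y\in U$;
\item $xX_1\cdots X_m$ is a dense subset of $X$, and $\gamma_i(xx_1\cdots x_m)=\gamma_i(xx_i)$ for all $x_j\in X_j$ for which both sides are defined.
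\end{enumerate}
\end{proposition}

\begin{proof}
If $p>0$, apply Proposition \ref{Slopes} to the formal group of $H$. The kernel $N$ of the resulting isogeny is an infinitesimal subgroup scheme of $H$. It is normal, because its normalizer contains the formal group of $H$, and it is stable under $\phi^r$. The map $H\to H/N$ is a homeomorphism and an isomorphism on $K$-points. So it suffices to prove the assertions for $H/N$, the reduced image of $X$, and the map induced by $g=f^r$.

We may thus assume that the formal group of $H$ is $\cG=\prod_i\cG_i$, where $\cG_i=\Spf M_i$ and $\psi_i=F^{-s_i}(\phi^r)^*$ is a semilinear automorphism of $M_i$. If $p=0$, this holds with $m=r=1$. Each $\cG_i$ is normalized by $\cG$, hence by $H$. Let $\epsilon_i:\cG\to\cG_i\subseteq\cG$ be the projection.

\emph{Step 1: the germs of $X$ split.} Let $U$ be the smooth locus of $X$. For a point $y$ of $U$ with values in any $K$-algebra, set
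\[Y(y)=y^{-1}X\cap\cG,\qquad Y_i(y)=y^{-1}X\cap\cG_i.\]
Let $\Omega$ be an algebraic closure of $K(X)$, and let $\xi\in U(\Omega)$ be the generic point. Extend $g^*$ to an automorphism $\tau$ of $\Omega$, so that $\tau(\xi)=g(\xi)$. Since $\phi^r(\xi^{-1}X)=g(\xi)^{-1}X$, the endomorphism $\tau\hot(\phi^r)^*$ preserves the ideal of $Y(\xi)$. By Lemma \ref{Germs}, each $\epsilon_i$ maps $Y(\xi)$ into itself. (For $p=0$ there is nothing to prove.)

The $n$-jets of the germs $Y(y)$ form a scheme $\mathcal{Y}_n$ over $U$. It is isomorphic to the $n$-th infinitesimal neighborhood of the diagonal in $U\times U$, so it is finite and flat over $U$. Since $\epsilon_i$ preserves its generic fiber, $\epsilon_i$ preserves $\mathcal{Y}_n$.

Thus $Y(y)\subseteq\prod_iY_i(y)$ for every $y\in U(K)$. The two sides have the same tangent space, because each $Y_i(y)$ lies in $Y(y)$. As $Y(y)$ is smooth,
\begin{equation}\label{Split}
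Y(y)=Y_1(y)\times\dots\times Y_m(y),
\end{equation}
and every $Y_i(y)$ is smooth. Moreover, the $n$-jets of the germs $Y_i(y)$ form a retract of $\mathcal{Y}_n$ over $U$, hence a flat family. In particular, $\dim(Y_i(y))$ is constant.

\emph{Step 2: the maps $\gamma_i$.} Let $J_i(y)\subseteq M_i$ be the ideal of $Y_i(y)$, and let $c_i(y)$ be the automorphism of $M_i$ induced by $t\mapsto yty^{-1}$. Let $\gamma_i(y)$ be the pair $(J_i(y),c_i(y))$ taken modulo the $(n+1)$-st power of the maximal ideal. By Step 1, $\gamma_i$ is a morphism from $U$ to the product of a Grassmannian and a space of matrices.

By \eqref{Split}, two points $y,y'\in U(K)$ have the same images for all $i$ and $n$ exactly when $y^{-1}X=(y')^{-1}X$ and $y^{-1}y'$ is central. This means that $y'\in yB$. Since $U\times U$ is Noetherian, (2) holds for one large $n$, which we fix.

Suppose that $y$ and $g(y)$ lie in $U(K)$. Then $\phi^r$ maps $Y_i(y)$ into $Y_i(g(y))$, so $F^{s_i}\psi_iJ_i(g(y))\subseteq J_i(y)$. The ideals $\psi_iJ_i(g(y))$ and $J_i(y)$ are prime and of the same height, so they are equal. We also have $c_i(y)(\phi^r)^*=(\phi^r)^*c_i(\phi^r(y))$, and we may cancel $F^{s_i}$ from this identity. Writing $e$ for the identity of $H$, we get
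\[J_i(g(y))=\psi_i^{-1}J_i(y),\qquad c_i(g(y))=\psi_i^{-1}c_i(y)\,\psi_i\,c_i(g(e)).\]
So $g$ acts on the Pl\"ucker coordinates and on the matrix entries through fixed bijective $F^{s_i}$-semilinear maps. Choose a stable hyperplane in the projective span of the Pl\"ucker image, and remove its preimage from $U$. Then $\gamma_i$ takes values in an affine space, and (1) holds.

\emph{Step 3: the subvarieties $X_i$.} Fix $x\in U(K)$, and let $X_i$ be the Zariski closure of $Y_i(x)$ in $H$. Then $\prod_iY_i(x)$ is Zariski dense in $\prod_iX_i$. So the $X_i$ commute pairwise, and \eqref{Split} shows that $xX_1\cdots X_m$ is a dense subset of $X$.

Let $y_j$ be points of $Y_j(x)$ with values in an Artin local $K$-algebra, and set $y=xy_1\cdots y_m$. By \eqref{Split}, $Y(y)=\prod_jy_j^{-1}Y_j(x)$. Hence
\[Y_i(y)=y_i^{-1}Y_i(x)=Y_i(xy_i).\]
Also $c_i(y)=c_i(xy_i)$, since $\cG_j$ centralizes $\cG_i$ for $j\neq i$. Thus the identity in (3) holds on $\prod_jY_j(x)$, and therefore on $\prod_jX_j$.
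\end{proof}

\subsection{Factorizations}

Since $B$ is central, the commutator map descends to a morphism $[\,\cdot\,,\cdot\,]:\bar H\times\bar H\to H$. For a connected subgroup $P\subseteq\bar H$, let $D(P)\subseteq H$ be the closed connected subgroup generated by the image of $P\times P$.

\begin{definition}\label{Fact}
A \textbf{factorization} is a finite set of positive-dimensional connected subgroups $P_i\subseteq\bar H$ such that:
\begin{enumerate}
\item the groups $q^{-1}(P_i)$ commute pairwise;
\item the multiplication maps $\prod_iP_i\to\bar H$ and $\prod_iD(P_i)\to H$ have finite kernels;
\item $\bar X$ is the product in $\bar H$ of subvarieties $Z_i\subseteq P_i$.
\end{enumerate}
\end{definition}

Since $\bar X^{-1}\bar X$ generates $\bar H$, the first map in (2) is then an isogeny, and $Z_i^{-1}Z_i$ generates $P_i$. It is enough to check (3) up to a left translation, which can be absorbed into the $Z_i$.

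\begin{proposition}\label{OneMap}
If $f(X)=X$, then there is a factorization whose members are stable under some iterate $\phi^r$, with $\phi^r$ pure on each of them.
\end{proposition}

\begin{proof}
Take the data of Proposition \ref{Gauss}, and set $g=f^r$. Let $Z_i$ be the closure of $q(X_i)$, and let $P_i$ be the group that it generates. The groups $q^{-1}(P_i)=\langle X_i\rangle B$ commute pairwise, and the map
\[\mu:Z_1\times\dots\times Z_m\to\bar X,\qquad \mu(z)=q(x)z_1\cdots z_m,\]
is dominant.

The $\gamma_i$ descend to $q(U)$, where they are jointly injective, and $\gamma_i(\mu(z))=\gamma_i(q(x)z_i)$ wherever both sides are defined. In particular, $\gamma_j(q(x)z_i)$ is independent of $z_i$ for $j\neq i$. So $z_i\mapsto\gamma_i(q(x)z_i)$ is injective on its domain. Let $L_i\subseteq L(\bar X)$ be the perfect field generated over $K$ by the coordinates of $\gamma_i$. It follows that $\mu^*$ maps $L_i$ onto $L(Z_i)$, and hence identifies $L(\bar X)$ with $L(\prod_iZ_i)$.

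By Proposition \ref{Gauss}(1), $L_i$ is stable under $g^*$ and is generated by $F^{-s_i}g^*$-finite elements. The action of $g^*$ on $L(Z_i)$ defines a map $g_i$ from a dense open subset of $Z_i(K)$ to $Z_i(K)$, given by $p$-power roots of rational functions. For general $z$,
\[g(\mu(z))=\mu(g_1(z_1),\dots,g_m(z_m)).\]
Comparing two general points that differ only in the $i$-th coordinate gives
\[\phi^r(z_i^{-1}z_i')=g_i(z_i)^{-1}g_i(z_i').\]
Hence $\phi^r(P_i)=P_i$. For large $n$, the map
\[Z_i^{2n}\to P_i,\qquad (t_1,\dots,t_{2n})\mapsto t_1^{-1}t_2\cdots t_{2n-1}^{-1}t_{2n},\]
is surjective, and it intertwines $g_i\times\dots\times g_i$ with $\phi^r$. By Lemma \ref{Subfield} and Proposition \ref{PureProp}, $\phi^r$ is pure of weight $s_i$ on $P_i$.

Products of commutators give an equivariant surjection $P_i^{2n}\to D(P_i)$ for large $n$. So $\phi^r$ is pure of weight $s_i$ on $D(P_i)$ for the same reason. Now Lemma \ref{PureFacts}(3) gives condition (2) of Definition \ref{Fact}. In particular $\mu$ is finite, hence surjective, which gives condition (3). It remains only to discard the trivial $P_i$.
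\end{proof}

The next result removes the dependence on $f$. For abelian varieties, a unique factorization theorem of this kind was proved by Castle and Hasson \cite{CasHas}.

\begin{proposition}\label{Refine}
Let $\{P_i\}$ and $\{Q_j\}$ be factorizations. There are connected subgroups $P_{ij}\subseteq P_i\cap Q_j$ whose non-trivial members form a factorization, with $P_i=\prod_jP_{ij}$ and $Q_j=\prod_iP_{ij}$ in $\bar H$.
\end{proposition}

\begin{proof}
Let $\Pi$ be the direct product of the $P_i$, and let $Z=\prod_iZ_i\subseteq\Pi$ be as in Definition \ref{Fact}. Let $\tilde Q_j$ be the identity component of the preimage of $Q_j$ in $\Pi$. These groups commute pairwise, since they are connected and their commutators lie in a finite group. So their direct product $\Pi'$ has an isogeny $\Pi'\to\Pi$. Let $\rho_j:\Pi'\to\tilde Q_j\subseteq\Pi$ be the projections, and let $\tilde P_i$ be the identity component of the preimage of $P_i\subseteq\Pi$ in $\Pi'$.

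Call a product of subvarieties of the $\tilde Q_j$ a \emph{box}. Since $\{Q_j\}$ is a factorization, some box maps onto $\bar X$. The preimage of $\bar X$ in $\Pi'$ is a finite union of translates of that box. By dimension, each irreducible component of the preimage of $Z$ in $\Pi'$ is one of these translates.

Fix $i$ and $z_i\in Z_i$. Let $C_i\subseteq\tilde P_i$ be a subvariety through the identity that maps onto $z_i^{-1}Z_i$; it generates $\tilde P_i$. Let $z\in Z$ be any point with $i$-th coordinate $z_i$, and let $y\in\Pi'$ lift $z$. The irreducible set $yC_i$ lies over $Z$, so it is contained in a box lying over $Z$. Therefore
\begin{equation}\label{Box}
z\cdot\textstyle\prod_j\rho_j(C_i)\subseteq Z.
\end{equation}

Fix $j$ and $k\neq i$, and let $\theta:\tilde P_i\to P_k$ be the $k$-th coordinate of $\rho_j$. We claim that $\theta$ is trivial. The $k$-th coordinate of $z$ is arbitrary in \eqref{Box}, so $Z_k\theta(C_i)\subseteq Z_k$. Hence right translation by $\theta(\tilde P_i)$ preserves $\bar X$.

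Next take $w\in P_k$ and $t\in\tilde P_i$. Forming commutators of images in $\bar H$, we have
\[1=[w,t]=\textstyle\prod_l[w,\rho_l(t)],\qquad [w,\rho_l(t)]\in D(Q_l).\]
The map $\prod_lD(Q_l)\to H$ has finite kernel and $P_k\times\tilde P_i$ is connected, so every factor is trivial. In particular, $[w,\theta(t)]=[w,\rho_j(t)]=1$. Thus any lift of $\theta(t)$ to $H$ commutes with $q^{-1}(P_k)$, and so is central. It also stabilizes $X$, so it lies in $B$. This proves the claim.

By the claim, $P_{ij}=\rho_j(\tilde P_i)$ lies in the factor $P_i$ of $\Pi$. As a subgroup of $\bar H$, it lies in $P_i\cap Q_j$, and $P_i=\prod_jP_{ij}$. Conditions (1) and (2) of Definition \ref{Fact} for the $P_{ij}$ follow from the same conditions for $\{P_i\}$ and $\{Q_j\}$. Counting dimensions gives $Q_j=\prod_iP_{ij}$. Finally, $z_i^{-1}Z_i\subseteq\prod_j\rho_j(C_i)$ by the choice of $C_i$, and \eqref{Box} gives the reverse inclusion. So condition (3) holds, up to translation, with the closures of the sets $\rho_j(C_i)$.
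\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
We may assume that $\bar H$ is non-trivial, so that $\{\bar H\}$ is a factorization. Choose a factorization $\{H_i\}$ with as many members as possible, and write $\bar X=V_1\cdots V_m$. By Proposition \ref{Refine}, $\{H_i\}$ refines every factorization, and it is the only one with $m$ members.

Suppose that $f(X)=X$. Then $\bar X=q(b)\phi(V_1)\cdots\phi(V_m)$, and $\phi$ has finite kernel on both $H$ and $\bar H$. So $\{\phi(H_i)\}$ is a factorization with $m$ members, which proves (1).

Thus $\phi$ lifts to the direct product of the $H_i$. Choose a point $\mathbf{a}$ of this product over $q(b)$. The preimage of $\bar X$ is the union of the translates of $V_1\times\dots\times V_m$ by the finite kernel of multiplication. By dimension, $\mathbf{a}\,\phi(V_1\times\dots\times V_m)$ is one of these translates. Changing $\mathbf{a}$ by an element of the kernel gives (2).

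Each $H_i$ lies in a member of the factorization of Proposition \ref{OneMap}. If $\phi^k(H_i)=H_i$, then Lemma \ref{PureFacts} shows that $\phi^{kr}$ is pure on $H_i$, hence that $\phi^k$ is, and that the weight has the stated form. This proves (3).
\end{proof}

\section{Consequences and Examples}

\subsection{Special Cases}\label{Special}

\begin{proof}[Proof of Corollary \ref{CenterCor}]
Apply Theorem \ref{MainThm} with $V=G$, so that $H=G$ and $B=Z(G)$.
\end{proof}

A connected algebraic group acting on a semiabelian variety by group automorphisms fixes the torsion points of order prime to $p$, which are dense. So for semiabelian varieties, weight $0$ means finite order.

In the setting of Theorem \ref{KR}, it follows that some $\phi^k$ is the identity on $H/B$. Then $f^k$ acts on $\bar X$ by a translation, which is trivial because $B$ is the whole stabilizer. So $f^k$ permutes each fiber of $V/B^0\to V/B$. These fibers have $|B/B^0|$ points, so a further iterate is the identity on $V/B^0$. This is the dynamical assertion of Theorem \ref{KR}. The existence of $W$ does not involve $f$; it is deduced in \cite{KriRes} from a theorem of Ueno.

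\begin{remark}
The bijective isogeny in Definition \ref{Pure} cannot be omitted. Take $t\in K$ transcendental over $\mathbb{F}_p$, and on $\mathbb{G}_a^2$ set
\[\phi(x,y)=(x^p+(t^p-t)y,\;y^p).\]
The bijective isogeny $(x,y)\mapsto(x-ty,y^p)$ intertwines the standard Frobenius map with $\phi$. So $\phi$ preserves the image of every curve defined over $\mathbb{F}_p$. But the first coordinate of $\phi^n$ is $x^{p^n}+(t^{p^n}-t)y^{p^{n-1}}$, which is not a $p^n$-th power. So no iterate of $\phi$ is itself a Frobenius map.
\end{remark}

\subsection{Isogenies that Preserve Only Cosets}

\begin{proof}[Proof of Corollary \ref{CosetCor}]
(1 $\Rightarrow$ 2) If a subvariety as in (2) is not a coset, then its group $H/B$ is non-trivial. By Theorem \ref{MainThm}, $G^n$ has a pure subquotient $\rho:P\to S$. We show by induction on $n$ that $G$ has one.

Let $N$ be the scheme-theoretic kernel of the projection $P\to G^{n-1}$. If $\rho(N^0_{\mathrm{red}})$ is non-trivial, then it is a pure subquotient of $G$ by Lemma \ref{PureFacts}. Otherwise $\rho(N)$ is a finite normal subgroup scheme of $S$, and $S/\rho(N)$ is a pure subquotient of $G^{n-1}$ by the same lemma.

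(2 $\Rightarrow$ 1) Let $P\to S$ be a pure subquotient. It suffices to find a periodic subvariety $Z$ of some power of $S$ that is not a coset. Indeed, the components of the preimage of $Z$ in the same power of $P$ are left translates of one another, an iterate of $\phi$ maps each onto another, and none is a coset.

Given a connected group $S$ of positive dimension, choose local parameters $t_1,t_2,\dots$ at the identity of $S^2$. Let $Z_1\subseteq S^2$ be the hypersurface with local equation $t_1^2=t_2^3$. It is singular at the identity, so it is not a subgroup and it generates $S^2$.

In positive weight, make this construction over the finite field in the group $S'$ of Definition \ref{Pure}, and let $Z$ be the image of $Z_1$. In weight $0$, let $\Gamma$ be the acting group, take $n>\dim(\Gamma)$, and let $Z$ be the closure of $\Gamma^0\cdot Z_1^n$ in $S^{2n}$. Then $Z$ is a periodic proper subvariety that contains the identity and generates $S^{2n}$. So it is not a coset.
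\end{proof}

\end{document}
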